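\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Wd}{W^{\downarrow}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\CYB}{CYB}

\begin{document}
\title{Weight systems for virtual knots that do not come from Lie bialgebras}
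\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite dimensional Lie bialgebra, and more generally every finite dimensional solution of the classical Yang--Baxter equation, defines weight systems for long virtual knots. We show that these do not span the space of all weight systems. This is the virtual counterpart of Vogel's theorem for classical knots. We exhibit a non-zero combination of arrow diagrams of degree $8$ that vanishes on every finite dimensional solution, and deduce that in degree $n\geq 8$ the span has codimension at least $(n-8)!$. A similar result holds for involutive Lie bialgebras when all Reidemeister moves are imposed.
\end{abstract}

\maketitle

\section{Introduction}
Let $\A=\bigoplus_n\A_n$ be the algebra of arrow diagrams. The space $\A_n$ is spanned by configurations of $n$ arrows with distinct endpoints on an oriented line, modulo the six term relation, and the product is concatenation. A linear form on $\A_n$ is called a \emph{weight system} of degree $n$. By work of Goussarov, Polyak and Viro \cite{GPV,Polyak}, the top order part of a finite type invariant of long virtual knots is a weight system.

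The six term relation is a pictorial form of the classical Yang--Baxter equation
\begin{equation}\label{equ:CYBE}
 \CYB(r):=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0 .
\end{equation}
By a \emph{solution} we always mean a tensor $r\in\fl\otimes\fl$ satisfying \eqref{equ:CYBE}, where $\fl$ is a finite dimensional Lie algebra. No symmetry or invariance is assumed. We write $r=a\otimes b$, with a summation understood. Placing $a$ at the tail and $b$ at the head of each arrow, and multiplying along the line, gives an algebra map
\[
 W_r\colon \A\to U(\fl).
\]
The main example is the canonical element in the double of a finite dimensional Lie bialgebra, see \cite{Haviv,Leung}. We say that a weight system is of \emph{Lie type} if it is a finite sum of weight systems $\phi\circ W_r$, for solutions $r$ and linear forms $\phi$ on $U(\fl)$.

Is every weight system of Lie type? For classical knots the corresponding question goes back to Bar-Natan \cite{BN}, and it has a well known answer.

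\begin{thm}[Vogel \cite{Vogel}]
The algebra of chord diagrams modulo the four term relation contains a non-zero element of degree $17$ on which the weight systems of all semisimple Lie algebras vanish.
\end{thm}

This does not decide the virtual question, since one would have to know, to begin with, that Vogel's element has non-zero image in $\A$. Computations of Bar-Natan and Leung \cite{Leung} in degrees up to $4$ suggest that the standard bialgebra structures on the classical Lie algebras do not give all weight systems. But these form a very small part of all Lie bialgebras, which are not classified. As far as we know, the general question has remained open. We answer it here.

Define elements $\sigma_{k+1}\in\A_{k+1}$, the \emph{tadpoles}, by
\begin{equation}\label{equ:tadpoles}
 \sigma_1=[a,b],\qquad \sigma_{k+1}=\bigl[(\ad\sigma_1)^k a,\,b\bigr],\qquad k=2,4,6,\dots
\end{equation}
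Each copy of $\sigma_1$ carries its own arrow, and the commutators are to be expanded into words.

\begin{thm}\label{thm:main}
The element $[\sigma_3,\sigma_5]\in\A_8$ is non-zero, and $W_r([\sigma_3,\sigma_5])=0$ for every solution $r$. For every $n\geq 8$, the weight systems of Lie type have codimension at least $(n-8)!$ in the space of all weight systems of degree $n$.
\end{thm}

In algebraic terms, the finite dimensional solutions of \eqref{equ:CYBE} satisfy an identity that is not a formal consequence of \eqref{equ:CYBE}. There is also a consequence for knot invariants. A matrix solution $R=1+O(\hbar)$ of the quantum Yang--Baxter equation defines a state sum on long virtual knot diagrams, which is invariant under the braid-like Reidemeister moves. We call the Taylor coefficients of its matrix entries \emph{quantum invariants}.

\begin{cor}\label{cor:invariant}
There is an invariant of type $8$ of long virtual knot diagrams modulo braid-like moves that is not a linear combination of quantum invariants, of any orders.
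\end{cor}

Here is the idea of the proof. In finite dimension the tadpoles can be rewritten as traces, although their definition contains none. If $r$ is skew-symmetric modulo a nilpotent ideal, the cyclicity of the trace then forces them to commute. The only other case to consider is that of a simple Lie algebra, where they lie in a Cartan subalgebra. To see that the tadpoles do not commute in $\A$, we use a second evaluation $\Wd_r$, which first turns every arrow to point forward, at the cost of a sign. For the standard solution in $\gl_N$ the two evaluations compare as follows.

\medskip
\begin{center}
\begin{tabular}{c|c|c}
 & $W_r$ & $\Wd_r$\\ \hline
 image of $\sigma_{k+1}$, up to a scalar & $\sum_{i<j}(j-i)^k(E_{ii}-E_{jj})$ & $\sum_{i<j}(j-i)^kE_{ij}E_{ji}$\\
 do the images commute? & yes & no, if $N\geq 4$
\end{tabular}
\end{center}
\medskip

If all Reidemeister moves are imposed, then weight systems factor through a quotient $\A^\circ$ of $\A$ by two further relations, called XII and FI in \cite{BHLR}. The solutions that satisfy XII are the \emph{involutive} ones. Flat long virtual knots lead to a still smaller quotient $\A^\flat$, in which reversing an arrow changes the sign, as it does for a skew-symmetric solution. The tadpoles vanish in $\A^\circ$, so our second result requires a different construction.

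\begin{thm}\label{thm:involutive}
\begin{enumerate}
\item There is an element $\gamma\in\A_8$, non-zero in $\A^\flat$, with $W_r(\gamma)=0$ for every skew-symmetric solution $r$.
\item There is an element $\Xi\in\A_{20}$, non-zero in $\A^\flat$ and hence in $\A^\circ$, with $W_r(\Xi)=0$ for every involutive solution $r$.
\end{enumerate}
\end{thm}

We do not claim that the degrees $8$ and $20$ are minimal, and we do not treat Lie superalgebras.

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes the notation for arrow diagrams, and Section \ref{sec:solutions} collects the known facts about solutions that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Corollary \ref{cor:invariant} in Section \ref{sec:invariants}. Section \ref{sec:involutive} contains the proof of Theorem \ref{thm:involutive}.

\section{Notation and arrow diagrams}\label{sec:notation}
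The ground field is $\C$. All elements that we construct have rational coefficients. Our vanishing statements therefore hold over any field of characteristic zero, because a solution is defined over a finitely generated subfield, and this embeds into $\C$.

\subsection{Arrow diagrams as words}
An arrow diagram of degree $n$ on $k$ strands is a $k$-tuple of words, written as a tensor product. The words are formed from $n$ pairs of letters $(a,b),(a',b'),\dots$, each letter is used exactly once, and the names of the pairs are immaterial. A pair is an arrow, with tail $a$ and head $b$. We consider the relations
\begin{gather}
 [a,a']\otimes b\otimes b'+a\otimes[b,a']\otimes b'+a\otimes a'\otimes[b,b']=0,\tag{6T}\\
 [a,a']\otimes[b,b']=0,\tag{XII}\\
 ab=0=ba,\tag{FI}\\
 a\otimes b+b\otimes a=0.\tag{F}
\end{gather}
In each relation, the tensor factors are to be inserted into disjoint empty intervals of an arbitrary diagram. The intervals may lie on any strands and in any order. We write $\A(k)$ for the span of the diagrams on $k$ strands modulo (6T). Imposing also (XII) and (FI) gives $\A^\circ(k)$, and imposing all four relations gives $\A^\flat(k)$. We omit $k$ when $k=1$.

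A solution is called involutive if (XII) holds in $\fl\otimes\fl$. For the double of a Lie bialgebra this says that the composite of cobracket and bracket vanishes.

The algebra $\A$ has a coproduct, given by summing over all ways of dividing the arrows into two sets, cf.\ \cite{Polyak}. It respects (6T), because the terms in which the two arrows of the relation are separated cancel in pairs. So $\A$ is a graded connected cocommutative Hopf algebra. By the Milnor--Moore theorem it is an enveloping algebra. In particular, $\A$ \emph{has no zero divisors}.

\subsection{Descending evaluation}
Call a diagram on one strand \emph{descending} if every tail is to the left of its head. For any diagram $\Gamma$, let $\Gamma^\downarrow$ be the descending diagram obtained by reversing the arrows that point backward, multiplied by $-1$ for each reversal. For a solution $r$ put
\[
 \Wd_r(\Gamma)=W_r(\Gamma^\downarrow).
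\]
The construction is not new. It is the one strand version of the splitting between the triangular and quasitriangular Lie algebras of \cite{BEER}, and descending diagrams are studied in \cite{BHLR}.

\begin{lemma}\label{lem:descending}
The map $\Wd_r\colon\A\to U(\fl)$ is a well defined algebra map, and it respects {\rm(F)}. If $r$ is involutive, then it respects {\rm(XII)}.
\end{lemma}
\begin{proof}
Multiplicativity and (F) are clear. Write $r^{ij}$ for an arrow from the interval $i$ to the interval $j$. If $r^{ji}=-r^{ij}$, then $[r^{ij},r^{ik}]+[r^{ij},r^{jk}]+[r^{ik},r^{jk}]$ is alternating in $i,j,k$. So we may assume that the three intervals in (6T) are ordered from left to right. Then the arrows of the relation point forward in all six terms, and the relation follows from \eqref{equ:CYBE}. In the same way we may assume that both arrows in (XII) point forward.
\end{proof}

\begin{lemma}\label{lem:factorial}
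We have $\dim\A_m\geq m!$.
\end{lemma}
\begin{proof}
Consider the colored PROP of a Lie bialgebra together with a Drinfeld--Yetter module, and let $\mathfrak U$ be the endomorphism algebra of the module. The elements of $\mathfrak U$ consisting of $m$ coactions, a permutation in $S_m$, and $m$ actions are linearly independent. This is due to Enriquez \cite{Enr} and Appel--Toledano Laredo \cite{ATL}, see also \cite{Riv}.

A descending diagram defines an element of $\mathfrak U$: read it from right to left, with each $b$ a coaction and each $a$ an action. Consider (6T) with the intervals ordered from left to right. The action axiom turns its first commutator into a term with a bracket, and the coaction axiom turns the third into a term with a cobracket. The compatibility axiom says that the second is minus their sum. As in Lemma \ref{lem:descending}, the assignment $\Gamma\mapsto\Gamma^\downarrow$ thus induces a map $\A_m\to\mathfrak U$. Its image contains the $m!$ elements above.
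\end{proof}

\section{Solutions of the classical Yang--Baxter equation}\label{sec:solutions}
The material of this section is standard. We include the short proofs.

\subsection{Recollection: The double of a solution}\label{sec:double}
Let $r=\sum_i a_i\otimes b_i$ be a solution, written with the least possible number of terms. Let $\fg_+$ and $\fg_-$ be the spans of the $a_i$ and of the $b_i$, paired by $\langle a_i,b_j\rangle=\delta_{ij}$. Reducing \eqref{equ:CYBE} modulo $\fg_+$ in the first factor, or modulo $\fg_-$ in the third, shows that $\fg_\pm$ are subalgebras. Pairing the first factor with $\eta\in\fg_-$ and the third with $y\in\fg_+$ gives
\begin{equation}\label{equ:mixed}
 [y,\eta]=\langle[a,y],\eta\rangle\, b+\langle y,[\eta,b]\rangle\, a .
\end{equation}
The same formula makes the external direct sum $\fd=\fg_+\oplus\fg_-$ a Lie algebra, and the pairing extends to an invariant non-degenerate symmetric form on $\fd$ for which $\fg_\pm$ are isotropic, see \cite[Section 5]{EK}. We call $\fd$ the double of $r$. Its canonical element $\sum_i a_i\otimes b_i$ is a solution, which the Lie algebra map $\fd\to\fl$ sends to $r$. The sum of the canonical element and its flip is the Casimir tensor of the form.

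Put
\[
 \rho=[a,b]\in\fl,\qquad D=\ad\rho .
\]
Applying the bracket to the first two, or to the last two, factors of \eqref{equ:CYBE} and using the Jacobi identity, we find
\begin{equation}\label{equ:D}
 -Da\otimes b=[a,a']\otimes[b,b']=a\otimes Db .
\end{equation}
So $D$ preserves $\fg_+$ and $\fg_-$ and is skew for the pairing. Moreover $r$ is involutive if and only if $D$ vanishes on $\fg_+$ and $\fg_-$.

We also record the following identity. Let $s\in\fl\otimes\fl$ be skew-symmetric, and let $t\in\fl\otimes\fl$ be invariant under the adjoint action of the components of $s$. Then
\begin{equation}\label{equ:additive}
 \CYB(s+t)=\CYB(s)+\CYB(t).
\end{equation}
Indeed, the mixed terms are $[s^{12}+s^{13},t^{23}]$, $[t^{12},s^{13}+s^{23}]$ and $[t^{13},s^{21}+s^{23}]$, and each vanishes.

\subsection{Recollection: Simple Lie algebras}
We need the following part of the Belavin--Drinfeld classification.

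\begin{thm}[Belavin--Drinfeld \cite{BD}]
Let $\fs$ be a simple Lie algebra, and let $r$ be a solution in $\fs$ such that $r+r^{21}$ is the Casimir tensor of a non-degenerate invariant form. Then there are a Cartan subalgebra $\fh$, a system of positive roots, and root vectors with $(e_\alpha,e_{-\alpha})=1$, such that
\[
 r=r_0+\sum_{\alpha>0}e_{-\alpha}\otimes e_\alpha+\sum_{(\alpha,\beta)}(e_{-\alpha}\otimes e_\beta-e_\beta\otimes e_{-\alpha}).
\]
Here $r_0\in\fh\otimes\fh$, and the last sum runs over certain pairs of distinct positive roots of equal height.
\end{thm}

\begin{cor}\label{cor:regular}
For such a solution the centralizer of $\rho$ is $\fh$.
\end{cor}
\begin{proof}
In the last sum $\beta-\alpha$ is non-zero and has height zero, so it is not a root and $[e_{-\alpha},e_\beta]=0$. Hence $-\rho\in\fh$ is dual to the sum of the positive roots, which is regular.
\end{proof}

\subsection{Lie algebras with an invariant form}
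Let $\fd$ be a finite dimensional Lie algebra with an invariant non-degenerate symmetric form. For any ideal $J$, the space $J^\perp$ is an ideal and $[J,J^\perp]=0$. A simple ideal is a direct summand, and it is orthogonal to its complementary ideal because it is perfect. Hence there is an orthogonal decomposition
\begin{equation}\label{equ:decomposition}
 \fd=\fs_1\oplus\dots\oplus\fs_p\oplus\fd_0 ,
\end{equation}
where the $\fs_i$ are simple and $\fd_0$ has no simple ideal. The next lemma belongs to the structure theory of Medina and Revoy \cite{MR}.

\begin{lemma}\label{lem:metric}
Let $\fn$ be the largest nilpotent ideal of $\fd_0$, and let $t$ be the Casimir tensor of $\fd_0$.
\begin{enumerate}
\item The image of $t$ in $(\fd_0/\fn)^{\otimes2}$ is zero.
\item There is an abelian ideal $I\subset\fd_0$ such that the image of $t$ in $(\fd_0/I)^{\otimes 2}$ lies in $Q\otimes Q$, for an abelian ideal $Q\subset\fd_0/I$.
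\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=\fn^\perp$ and let $\mathfrak r$ be the radical of $J$. It is a solvable ideal of $\fd_0$, so $[\fd_0,\mathfrak r]\subset\fn$. As $[J,\fn]=0$, we get $[\mathfrak r,[\mathfrak r,\mathfrak r]]=0$. Hence $\mathfrak r\subset\fn$, and $\mathfrak r$ is central in $J$. So $J=\mathfrak r\oplus[J,J]$, where $[J,J]$ is a semisimple ideal of $\fd_0$ and therefore zero. We conclude that $\fn^\perp\subset\fn$. The image of $t$ in (1), viewed as a bilinear form on $(\fd_0/\fn)^*\cong\fn^\perp$, is the restriction of the invariant form. So it vanishes.

For (2), let $I$ be maximal among the isotropic ideals containing $\fn^\perp$. It is abelian, since $[I,I]\subset[I,I^\perp]=0$. Put $Q=I^\perp/I$. The image of $t$ lies in $Q\otimes Q$, and $Q$ is nilpotent because $I^\perp\subset\fn$. The intersection of $[Q,Q]$ with the center of $Q$ is isotropic and stable under $\fd_0$. It is zero by the maximality of $I$. In a nilpotent Lie algebra every non-zero ideal meets the center, so $[Q,Q]=0$.
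\end{proof}

\section{The tadpoles, and proof of the main theorem}\label{sec:main}
Theorem \ref{thm:main} rests on the following two statements.

\begin{prop}\label{prop:commute}
For every solution $r$, the elements $W_r(\sigma_1),W_r(\sigma_3),W_r(\sigma_5),\dots$ of $\fl$ commute pairwise.
\end{prop}

\begin{prop}\label{prop:nonzero}
For the standard solution $r$ in $\gl_N$, $N\geq 4$, we have $\Wd_r([\sigma_3,\sigma_5])\neq0$.
\end{prop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from the two propositions and Lemma \ref{lem:descending}. Let $\K_n\subset\A_n$ be the common kernel of all $W_r$. Since $\A_n$ is finite dimensional, the weight systems of Lie type form the annihilator of $\K_n$, and their codimension is $\dim\K_n$. The $W_r$ are algebra maps, so $\K_n\supset[\sigma_3,\sigma_5]\cdot\A_{n-8}$. As $\A$ has no zero divisors, Lemma \ref{lem:factorial} gives $\dim\K_n\geq\dim\A_{n-8}\geq(n-8)!$.
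\end{proof}

\subsection{The tadpoles commute in finite dimension}
Note that $W_r(\sigma_{k+1})=[D^ka,b]$. The main step is the following.

\begin{lemma}\label{lem:nil}
Let $r$ be a solution in $\fl$. Suppose that $r+r^{21}\in\fn\otimes\fl+\fl\otimes\fn$ for some nilpotent ideal $\fn\subset\fl$. Then the elements $[D^ka,b]$, for even $k\geq 0$, commute pairwise.
\end{lemma}
\begin{proof}
Throughout, $k$ and $m$ are even. Define $\lambda_k\in\fg_-$ and $\mu_k\in\fg_+$ by
\[
 \langle y,\lambda_k\rangle=\tr_{\fg_+}(D^k\ad y),\qquad
 \langle\mu_k,\eta\rangle=\tr_{\fg_-}(D^k\ad\eta)\qquad(y\in\fg_+,\ \eta\in\fg_-).
\]
Apply \eqref{equ:mixed} with $y=D^ka_i$ and $\eta=b_i$, and sum over $i$. Since $D^k$ is self-adjoint for the pairing, we obtain
\begin{equation}\label{equ:traces}
 [D^ka,b]=\lambda_k-\mu_k .
\end{equation}
For $k=0$ this is the familiar expression of $\rho$ through the two modular characters. We have $\ad(Dy)=[D,\ad y]$, so that $\langle Dy,\lambda_k\rangle=0$. Thus $D\lambda_k=0$, and likewise $D\mu_k=0$. We will show that all the $\lambda_k$ and $\mu_k$ commute.

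\emph{Step 1.} Consider a product of operators $D$ and $\ad y$ with $y\in\fg_+$, in which at least one $y$ lies in $\fn$. It maps each term of the chain of ideals $\fl\supset\fn\supset[\fn,\fn]\supset[\fn,[\fn,\fn]]\supset\cdots$ into the next one. So it is nilpotent, and its trace on $\fg_+$ is zero. This has two consequences. First, $\langle-,\lambda_k\rangle$ vanishes on $\fg_+\cap\fn$. Second,
\begin{equation}\label{equ:cyclic}
 \langle[v,y],\lambda_k\rangle=0\qquad\text{whenever } v,y\in\fg_+\text{ and }Dv\in\fn .
\end{equation}
Indeed, by the cyclicity of the trace the left-hand side equals
\[
 \tr_{\fg_+}\bigl([D^k,\ad v]\ad y\bigr)=\sum_{i+j=k-1}\tr_{\fg_+}\bigl(D^i\ad(Dv)D^j\ad y\bigr)=0 .
\]
The flip $r^{21}$ is a solution satisfying the same hypothesis. Passing to it exchanges $\fg_+$ with $\fg_-$, replaces $D$ by $-D$, and exchanges $\lambda_k$ with $\mu_k$. So all our statements have mirror images.

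\emph{Step 2.} Take $y=\mu_m$ and $\eta=\lambda_k$ in \eqref{equ:mixed}. The first term on the right vanishes by \eqref{equ:cyclic}, because $D\mu_m=0$. The second vanishes by the mirror image of \eqref{equ:cyclic}. Hence $[\mu_m,\lambda_k]=0$.

\emph{Step 3.} By Step 1, we can extend $\langle-,\lambda_k\rangle$ from $\fg_+$ to a linear form $\chi_k$ on $\fl$ that vanishes on $\fn$. Then $\lambda_k=\chi_k(a)\,b$. Put $v_k=-\chi_k(b)\,a\in\fg_+$. By the hypothesis,
\[
 \lambda_k-v_k=(\chi_k\otimes\mathrm{id})(r+r^{21})\in\fn ,
\]
and so $Dv_k\in\fn$. Now take $\eta=\lambda_k$ in \eqref{equ:mixed} and apply $\chi_m$. On the left we may replace $\lambda_k$ by $v_k$. The result is
\[
 \chi_m([y,v_k])=\chi_k([y,v_m])+\langle y,[\lambda_k,\lambda_m]\rangle\qquad\text{for all }y\in\fg_+ .
\]
The first two terms vanish by \eqref{equ:cyclic}. Therefore $[\lambda_k,\lambda_m]=0$. The mirror image is $[\mu_k,\mu_m]=0$, and the lemma follows from \eqref{equ:traces}.
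\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:commute}]
The elements $W_r(\sigma_{k+1})$ are natural under maps of Lie algebras. By Section \ref{sec:double} we may thus assume that $r$ is the canonical element of a double $\fd$. The commutators in question are elements of $\fd$, so it suffices to show that their projections to the summands of \eqref{equ:decomposition} vanish. We therefore replace $r$ by its projection to one summand. Then $r+r^{21}$ is the Casimir tensor of that summand.

For the summand $\fd_0$, Lemma \ref{lem:metric}(1) allows us to apply Lemma \ref{lem:nil}. For a simple summand, \eqref{equ:D} gives $D[D^ka,b]=[D^{k+1}a,b]+[D^ka,Db]=0$. So all tadpoles lie in the centralizer of $\rho$, which is abelian by Corollary \ref{cor:regular}.
\end{proof}

\subsection{The tadpoles do not commute in $\A$}
The following calculation will be used twice. Suppose that three elements of a Lie algebra satisfy $[K_1,K_2]=[K_2,K_3]=[K_3,K_1]=Y$. Then
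\begin{equation}\label{equ:120}
 \Bigl[\sum_{j=1}^3 j^2K_j,\ \sum_{j=1}^3j^4K_j\Bigr]=(12+180-72)\,Y=120\,Y .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
The standard solution is
\[
 r=\tfrac12\sum_iE_{ii}\otimes E_{ii}+\sum_{i<j}E_{ij}\otimes E_{ji}.
\]
Here $\rho=\sum_i(N+1-2i)E_{ii}$, and so $DE_{ij}=2(j-i)E_{ij}$. We have $\Wd_r(\sigma_1)=2ab=\rho+(ab+ba)$, and $ab+ba$ is the Casimir element, which is central. Thus $\Wd_r(\sigma_1)$ acts by commutators as $D$.

Now expand the outer commutator in \eqref{equ:tadpoles}. In the first term the outer arrow points forward, and in the second it points backward. For even $k\geq2$, using \eqref{equ:D}, we get
\[
 \Wd_r(\sigma_{k+1})=(D^ka)\,b+a\,(D^kb)=2\,(D^ka)\,b=2^{k+1}\sum_{i<j}(j-i)^kE_{ij}E_{ji}.
\]
It suffices to show that the symbols of these elements for $k=2$ and $k=4$ have non-zero Poisson bracket in the symmetric algebra of $\gl_N$. There, put $\tau_{ij}=\tau_{ji}=E_{ij}E_{ji}$. Two such elements with disjoint indices Poisson commute, and for distinct $i,j,l$ we have
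\[
 \{\tau_{ij},\tau_{jl}\}=Y_{ijl}:=E_{ji}E_{lj}E_{il}-E_{ij}E_{jl}E_{li}.
\]
The element $Y_{ijl}$ is alternating in its indices, and the $Y_{ijl}$ with $i<j<l$ are linearly independent. Apply \eqref{equ:120} to $(K_1,K_2,K_3)=(\tau_{12},\tau_{24},\tau_{14})$. It shows that $Y_{124}$ has coefficient $120$ in the bracket of $\sum(j-i)^2\tau_{ij}$ with $\sum(j-i)^4\tau_{ij}$.
\end{proof}

\begin{rem}
The relations among the $\tau_{ij}$ are those of the Casimir connection \cite{MTL}. For general even exponents $k,m$ the coefficient of $Y_{ijl}$ is the determinant with rows $(1,x^k,x^m)$, where $x$ runs through $j-i$, $l-j$ and $l-i$. This is the depth two part of Ihara's bracket \cite{Ihara}, which explains our notation $\sigma_3,\sigma_5,\dots$
\end{rem}

\section{Application to knot invariants}\label{sec:invariants}
We encode a long virtual knot diagram by its Gauss diagram, that is, by an arrow diagram on one strand with a sign on each arrow \cite{GPV}. Write $R^{ij}$ for a positive arrow from the interval $i$ to the interval $j$, and $(R^{ij})^{-1}$ for a negative one. The braid-like moves say that these two are mutually inverse, and that
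\begin{equation}\label{equ:QYBE}
 R^{ij}R^{ik}R^{jk}=R^{jk}R^{ik}R^{ij}.
\end{equation}
An invariant $v$ has \emph{type $n$} if, for any $n+1$ arrows of any Gauss diagram, the alternating sum of the values of $v$ over all ways of deleting some of these arrows is zero. For an arrow diagram $\Gamma$, regarded as a Gauss diagram with positive signs, put
\[
 \nabla v(\Gamma)=\sum_{\Gamma'\subset\Gamma}(-1)^{\deg\Gamma-\deg\Gamma'}v(\Gamma').
\]

Let $V$ be a finite dimensional vector space and let $R\in1+\hbar\End(V)^{\otimes2}[[\hbar]]$ satisfy \eqref{equ:QYBE}. Placing $R^{\pm1}$ on the arrows and multiplying along the line gives an invariant $Z_R$ with values in $\End(V)[[\hbar]]$. The quantum invariants are the Taylor coefficients of the matrix entries of the $Z_R$.

\begin{thm}[Etingof--Kazhdan \cite{EK}, Enriquez--Etingof {\cite[Section 3]{EE}}]\label{thm:EE}
There are linear combinations $P_k$ of arrow diagrams of degree $k$ on two strands, $k\geq2$, such that for every $V$ the map
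\[
 r\mapsto 1+\hbar r+\sum_{k\geq2}\hbar^kP_k(r)
\]
is a bijection from the elements of $\End(V)^{\otimes2}[[\hbar]]$ satisfying \eqref{equ:CYBE} to the elements of $1+\hbar\End(V)^{\otimes2}[[\hbar]]$ satisfying \eqref{equ:QYBE}.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:invariant}]
Replace each arrow of a Gauss diagram $G$ by $(1+a\otimes b+\sum_kP_k)^{\pm1}$, according to its sign. This gives a series $Z(G)=\sum_jZ_j(G)$ with $Z_j(G)\in\A_j$, and $\nabla Z(\Gamma)$ equals $\Gamma$ up to terms of higher degree. By Theorem \ref{thm:EE}, every $Z_R$ has the form $\sum_j\hbar^jW_r\circ Z_j$, where $r$ is a solution over the field $\C((\hbar))$ and the result is applied to $V$. By Theorem \ref{thm:main}, any linear combination $v$ of quantum invariants is therefore a finite sum
\[
 v=\sum_j\phi_j\circ Z_j,\qquad \phi_j\in\A_j^*,\qquad\phi_8([\sigma_3,\sigma_5])=0 .
\]
If $j$ is the largest index with $\phi_j\neq0$, then $\nabla v=\phi_j$ in degree $j$. So if $v$ has type $8$, then $\phi_j=0$ for $j>8$, and $\nabla v([\sigma_3,\sigma_5])=0$.

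It remains to construct an invariant of type $8$ without this property. The finite dimensional representations of $\gl_4$ separate the elements of $U(\gl_4)$. By Proposition \ref{prop:nonzero} we can thus choose one, $V$, in which $\Wd_r([\sigma_3,\sigma_5])$ has a non-zero matrix entry, where $r$ is the standard solution. Let $R$ be the quantization of $r$ in $V$. Define $Z_R^\downarrow(G)$ by first reversing both the direction and the sign of every backward arrow of $G$, and then applying $Z_R$.

Under the convention $R^{ji}=(R^{ij})^{-1}$, the six equations obtained from \eqref{equ:QYBE} by permuting $i,j,k$ are equivalent. Hence $Z^\downarrow_R$ is invariant under braid-like moves. Since $R^{\pm1}=1\pm\hbar r+O(\hbar^2)$, the coefficient of $\hbar^8$ in $Z^\downarrow_R$ has type $8$, and applying $\nabla$ to it gives $\Wd_r$ in degree $8$. The chosen matrix entry of this coefficient is the required invariant.
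\end{proof}

\section{The involutive case}\label{sec:involutive}

\subsection{The elements $\gamma$ and $\Xi$}
By a \emph{Poisson expression} we mean a linear combination of commutative products of Lie monomials in the letters $a,b,a',b',\dots$, each letter being used once. It assigns to a solution a polynomial function on $\fl^*$. The Poisson bracket of two expressions is defined by the Leibniz rule. Averaging over all orderings of the factors turns an expression $w$ into an element $\sym(w)\in\A$. Then $W_r(\sym w)$ is the Poincar\'e--Birkhoff--Witt symmetrization of the function assigned to $r$. We call a Lie monomial \emph{long} if it is not a single letter.

Write $p\otimes q=\frac12(a\otimes b-b\otimes a)$. For $\xi\in\fl^*$ define two operators on $\fl$ by
\[
 A(v)=\xi(p)\,[q,v],\qquad B(v)=\xi([v,p])\,q ,
\]
and for odd $k$ put
\[
 w_k(\xi)=\tr_{\fl}\bigl(A^k-(A-B)^k\bigr).
\]
Every word in the expansion of $A^k-(A-B)^k$ contains $B$, and
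\begin{equation}\label{equ:open}
 \tr(BA^{j_1}\cdots BA^{j_m})=\prod_{\nu=1}^m\xi\bigl([A^{j_\nu}q_{\nu+1},p_\nu]\bigr).
\end{equation}
Here the $p_\nu\otimes q_\nu$ are $m$ copies of $p\otimes q$, and $q_{m+1}=q_1$. The right-hand side contains no trace, and we use it to regard $w_k$ as a Poisson expression with $k$ arrows. The term \eqref{equ:open} of $w_k$ has $k$ factors, of which $m$ are long. Each of the other $k-m$ is a letter $p$ whose partner $q$ lies in a long factor. Now define
\[
 \gamma=\sym\{w_3,w_5\}\in\A_8,\qquad
 z=\gamma\cdot\sym(w_3)\cdot\gamma\in\A_{19},\qquad
 \Xi=\bigl(\ad(z)\,a\bigr)\,b\in\A_{20}.
\]
For a word $z_1\cdots z_l$ the notation means $\ad(z_1\cdots z_l)\,a=[z_1,[\dots,[z_l,a]\dots]]$.

Theorem \ref{thm:involutive} is the conjunction of Lemmas \ref{lem:skew}--\ref{lem:Xinonzero} below.

\subsection{Vanishing in finite dimension}
The second half of the next proof is the usual involutivity argument for classical $r$-matrices, cf.\ \cite{STS}.

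\begin{lemma}\label{lem:skew}
If $r$ is a skew-symmetric solution, then $W_r(\gamma)=0$.
\end{lemma}
\begin{proof}
Here $p\otimes q=r$ and $\ff:=\fg_+=\fg_-$. The map $\xi\mapsto u_\xi=\xi(p)\,q$ sends $\fl^*$ onto $\ff$. The formula $\omega(u_\xi,v)=\xi(v)$ defines a symplectic form on $\ff$, and \eqref{equ:CYBE} says that $\omega$ is a $2$-cocycle \cite{Drinfeld}.

Fix $\xi$ and put $u=u_\xi$, so that $A=\ad u$. For $v,v'\in\ff$ the cocycle condition gives
\begin{equation}\label{equ:cocycle}
 \omega(Bv,v')=\xi([v,v'])=\omega(u,[v,v'])=\omega(Av,v')+\omega(v,Av').
\end{equation}
So on $\ff$ the operator $B-A$ is the $\omega$-adjoint of $A$, and $\tr_\ff(B-A)^k=\tr_\ff A^k$. The operator $A^k-(A-B)^k$ has its image in $\ff$, so its trace may be computed on $\ff$. As $k$ is odd,
\[
 w_k(\xi)=2H_k(u_\xi),\qquad\text{where } H_k(u)=\tr_\ff(\ad u)^k .
\]
Define $g_k\in\ff$ by $\omega(g_k,-)=dH_k(u)$. Then the differential of $w_k$ at $\xi$ is $-2g_k$. The polynomial $H_k$ is invariant, so $\omega(g_k,Av)=0$ for all $v\in\ff$. By \eqref{equ:cocycle},
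\[
 \{w_3,w_5\}(\xi)=4\,\xi([g_3,g_5])=4\,\omega(Ag_3,g_5)+4\,\omega(g_3,Ag_5)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Xivanishes}
If $r$ is an involutive solution, then $W_r(\Xi)=0$.
\end{lemma}
\begin{proof}
Relation (XII) is an equation in $\fg_+\otimes\fg_-$, so it also holds in the double $\fd$. We may thus assume that $r$ is the canonical element of $\fd$. By \eqref{equ:D}, the element $\rho$ is central. Corollary \ref{cor:regular} then shows that there is no simple summand in \eqref{equ:decomposition}.

Let $I$ be the abelian ideal of Lemma \ref{lem:metric}(2). In $\fd/I$ the tensor $t=r+r^{21}$ is invariant and has commuting components, so $\CYB(t)=0$. We have $r=p\otimes q+\frac12t$. By \eqref{equ:additive}, the image of $p\otimes q$ in $\fd/I$ is therefore a skew-symmetric solution. Since $\gamma$ is built from $p\otimes q$ alone, Lemma \ref{lem:skew} shows that $W_r(\gamma)$ lies in the kernel $U(\fd)I$ of $U(\fd)\to U(\fd/I)$.

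In the adjoint representation, an element of $U(\fd)I$ maps $\fd$ into $I$ and $I$ to zero. Hence $W_r(z)$ acts on $\fd$ by zero, and $W_r(\Xi)=0$.
\end{proof}

\subsection{Non-vanishing in $\A^\flat$}

\begin{lemma}\label{lem:znonzero}
The elements $\gamma$ and $z$ are non-zero in $\A^\flat$.
\end{lemma}
\begin{proof}
Let $\fl$ have the basis $x_1,x_2,x_3,y_1,y_2,y_3,h,e$, with the non-zero brackets
\[
 [x_1,x_2]=x_3,\quad[x_1,y_3]=-y_2,\quad[x_2,y_3]=y_1,\quad[h,x_j]=jx_j,\quad[h,y_j]=-jy_j .
\]
This is the semidirect product of the Heisenberg algebra with its coadjoint module, extended by a derivation $h$ and a central element $e$. Put
\[
 r=r_0+f,\qquad r_0=\sum_jx_j\otimes y_j,\qquad f=e\otimes h-h\otimes e .
\]
The tensor $r_0$ is invariant under the $x_j$, and the $y_j$ commute, so $r_0$ is a solution. It is also invariant under $h$ and $e$. By \eqref{equ:additive}, $r$ is a solution. It has $\rho=0$, so it is involutive.

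Put $\kappa_m=\sum_jj^mx_jy_j\in U(\fl)$. Under $\Wd_r$ an isolated arrow becomes $\pm\kappa_0$, which is central. By Lemma \ref{lem:descending} we obtain an algebra map
\[
 \Wd_r\colon\A^\flat\to U(\fl)/(\kappa_0).
\]
The elements $K_j=x_jy_j$ satisfy $[K_1,K_2]=[K_2,K_3]=[K_3,K_1]=Y$, where $Y=x_3y_1y_2$ commutes with all $K_j$. So $[\kappa_2,\kappa_4]=120\,Y$ by \eqref{equ:120}.

We view the elements of $U(\fl)$ as polynomials in $e$, and compute leading coefficients. In $\A^\flat$ we have $p\otimes q=a\otimes b$. Expand each arrow as $r_0+f$. As $f$ is skew-symmetric, an arrow carrying $f$ contributes the same letters $e$ and $h$ to its two ends whichever way it points. Since $e$ is central, the terms in which $e$ occurs in a long factor cancel. So an expression with $d$ factors, at least one of them long, has degree at most $d-1$ in $e$. The coefficient of $e^{d-1}$ comes from the terms with exactly one long factor. In these, all single letters are $e$, and the arrows with both ends in the long factor carry $r_0$.

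The part of $w_k$ with one long factor is $k\tr(BA^{k-1})=k\,\xi([A^{k-1}q,p])$. We replace each $A$ by $e\ad h$ and evaluate the remaining arrow in the descending way. Since $k-1$ is even, this gives
\[
 \Wd_r(\sym w_k)=-2k\,\kappa_{k-1}\,e^{k-1}+(\text{lower powers of }e).
\]
In $\{w_3,w_5\}$, a term with only one long factor can only arise by bracketing the long factors of two terms of the kind just considered. Therefore
\begin{align*}
 \Wd_r(\gamma)&=[-6\kappa_2,-10\kappa_4]\,e^6+\dots=7200\,Y\,e^6+\cdots,\\
 \Wd_r(z)&=-6\cdot7200^2\,Y^2\kappa_2\,e^{14}+\cdots .
\end{align*}
If either element were a multiple of $\kappa_0$, then so would be its leading coefficient. The symbol of that coefficient would then vanish wherever the symbol of $\kappa_0$ does. But at the point $x_1=x_2=x_3=y_1=y_2=1$, $y_3=-2$, $h=0$, the symbols take the values $\kappa_0=0$, $Y=1$ and $\kappa_2=-13$.
\end{proof}

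It remains to pass from $z$ to $\Xi$. The map $\partial$ below is a diagrammatic form of Turaev's intersection pairing of paths \cite{Turaev}.

\begin{lemma}\label{lem:Xinonzero}
The element $\Xi$ is non-zero in $\A^\flat$.
\end{lemma}
\begin{proof}
Let $\Delta\colon\A^\flat\to\A^\flat(2)$ double the strand, by summing over all ways of distributing the letters on two strands. Every Lie monomial is primitive for $\Delta$, so $\Delta$ respects (6T), (XII) and (F). It respects (FI) because the two mixed lifts of an isolated arrow cancel by (F).

Let $S$ reverse a word and multiply it by $-1$ for each letter. It acts by $-1$ on every Lie monomial, so applying it to one strand preserves all four relations. Define $\partial\colon\A^\flat(2)\to\A^\flat$ as follows. If the last letters of the two strands form one arrow, put
\[
 \partial(Xa\otimes X'b)=X\,S(X'),\qquad\partial(Xb\otimes X'a)=-X\,S(X').
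\]
On all other diagrams put $\partial=0$. This respects (F) and (FI). For (6T) and (XII) there are three cases.
\begin{itemize}
\item No interval of the relation lies at the end of a strand. Then $\partial$ gives either zero or a relation of the same kind.
\item Exactly one interval lies at the end of a strand. Then $\partial$ kills every term.
\item Two intervals lie at the ends of the two strands. For (6T) we may assume, by (F), that these are the intervals $1$ and $2$, on the first and the second strand. Only the terms $-r^{13}r^{12}$ and $-r^{23}r^{12}$ survive. Their images cancel, since $(Xa)S(X')+X\,S(X'a)=0$. For (XII), the surviving terms are sent to diagrams with an isolated arrow between $X$ and $S(X')$, and these vanish by (FI).
\end{itemize}
So $\partial$ is well defined. As $\ad(z)a$ and $b$ are primitive, we have
\[
 \Delta\Xi=\Xi\otimes1+1\otimes\Xi+\ad(z)a\otimes b+b\otimes\ad(z)a .
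\]
The part of $\ad(z)a$ that ends with the letter $a$ is $za$. Hence $\partial\Delta\Xi=z-S(z)$. The elements $\gamma$ and $\sym(w_3)$ are symmetrized products of $7$ and of $3$ Lie monomials, so $S$ acts on both by $-1$. Since $S$ reverses products, $S(z)=-z$. Thus $\partial\Delta\Xi=2z$, which is non-zero by Lemma \ref{lem:znonzero}.
\end{proof}

\end{document}
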